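\documentclass[a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\rm m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\HH}{\mathcal{H}^1_{\et}}
\newcommand{\BG}{{\rm B}_{\et}G}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title{$\mathbb{A}^1$-connected components of classifying spaces in arbitrary characteristic}
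\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the sheaf of $\A^1$-connected components of the classifying space $\BG$ is homotopy invariant for every algebraic group $G$ over every field. This settles Morel's conjecture for these spaces. For connected reductive $G$, we show that this sheaf agrees with the Nisnevich sheaf $\HH(G)$ of torsors if and only if the characteristic is not a torsion prime of $G$. We also prove unramifiedness in this range and for all finite \'etale groups. In torsion characteristic, we compute the sheaf for several families of groups, including the split spin groups in characteristic two.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Torsors and components of classifying spaces}
Let $k$ be a field of characteristic $p\geq 0$ and let $G$ be an algebraic group over $k$. An obstruction-theoretic study of maps $X\to\BG$ in the $\A^1$-homotopy category has to start from the sheaf of $\A^1$-connected components
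\[
\Pi_G:=a_{\rm Nis}\pi_0^{\A^1}(\BG).
\]
Let $\HH(G)$ be the Nisnevich sheaf on smooth $k$-schemes associated with $U\mapsto {\rm H}^1_{\et}(U,G)$. There is a natural epimorphism
\[
{\rm can}_G\colon \HH(G)\to \Pi_G.
\]
Elmanto, Kulkarni and Wendt \cite[Theorems 1.2 and 1.5]{EKW} showed that $\HH(G)$ is $\A^1$-invariant, and that ${\rm can}_G$ is an isomorphism, in three cases: $G$ is connected reductive and $p=0$; $G={\rm O}(n)$ and $p\neq 2$; $G={\rm PGL}_n$ and $p\nmid n$. In these cases $\BG$ therefore satisfies Morel's conjecture \cite[Conjecture 1.12]{Morel} that sheaves of $\A^1$-connected components are $\A^1$-invariant. Their method requires all $G$-torsors on affine lines over fields to be constant, which often fails.

\begin{example}\label{ex:intro}
Let $p>0$, and write $[a,b)$ for the cyclic algebra with generators $x,y$ and relations $x^p-x=a$, $y^p=b$, $xy-yx=y$. The Azumaya algebra $[t,b)$ over $k(b)[t]$ is split at $t=0$ and is generically a division algebra, cf.~\cite{KOS}. For $p=2$, doubling it with a new variable $c$ gives an octonion algebra over $k(b,c)[t]$ with the same behaviour. So ${\rm can}_G$ is not injective for ${\rm PGL}_p$, nor for ${\rm G}_2$ in characteristic two. See \cite{Gille} for more on torsors over the affine line.
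\end{example}

\subsection{Morel's conjecture and torsion primes}
Our main result removes all hypotheses on the group and the field from the homotopy invariance of $\Pi_G$.

\begin{theorem}[Corollary~\ref{cor:morel}]\label{thm:A}
Let $G$ be a group scheme of finite type over a field $k$. Then:
\begin{enumerate}
\item the sheaf $\Pi_G$ is $\A^1$-invariant;
\item the map $\Pi_G(X)\to\Pi_G(k(X))$ is injective for every connected smooth $k$-scheme $X$;
\item every morphism from $\HH(G)$ to an $\A^1$-invariant Nisnevich sheaf of sets factors uniquely through ${\rm can}_G$.
\end{enumerate}
\end{theorem}

The second result determines when $\Pi_G$ is the sheaf of torsors. We call a smooth affine group \emph{reductive} if its identity component is reductive. Torsion primes are listed in Definition~\ref{def:torsion}.

\begin{theorem}[Propositions~\ref{prop:suff} and~\ref{prop:nec}]\label{thm:B}
For a reductive group $G$ over $k$, consider the following conditions:
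\begin{enumerate}[\rm (i)]
\item the characteristic of $k$ is not a torsion prime of $G$;
\item the sheaf $\HH(G)$ is $\A^1$-invariant;
\item the map ${\rm can}_G$ is an isomorphism.
\end{enumerate}
Then {\rm (i)} $\Rightarrow$ {\rm (ii)} $\Leftrightarrow$ {\rm (iii)}. If $G$ is connected or $k$ is perfect, all three conditions are equivalent.
\end{theorem}

The equivalence of (ii) and (iii) follows at once from Theorem~\ref{thm:A}. The implication (i) $\Rightarrow$ (ii) was put forward as the expected general statement at the end of \cite[Section 3]{EKW}. The converse can fail for disconnected groups over imperfect fields, see Example~\ref{ex:imperfect}.

\begin{remark}
We compare these theorems with earlier work.
\begin{enumerate}
\item Morel's conjecture is false for general motivic spaces, by Ayoub \cite{Ayoub}. Choudhury \cite{Choudhury} proved it for $H$-groups and their principal homogeneous spaces. For $\BG$ with $G$ finite \'etale of order prime to $p$ it follows from \cite[Section 4.3]{MV}. Its relation to universal $\A^1$-invariant quotients was observed in \cite{BHS15}.
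\item Condition (ii) is asserted for all simply connected semisimple groups over any field in \cite[Theorem 3.9]{BHS23}. By Theorem~\ref{thm:B}, that statement needs hypothesis (i). Its proof uses the triviality of ${\rm H}^1(L^{\rm sep}(t),G)$, which can fail for imperfect $L$.
\item As in \cite{Choudhury} and \cite{EKW}, we deduce homotopy invariance from injectivity at the generic point and a statement about curves. In \cite{EKW} the injectivity comes from the Grothendieck--Serre conjecture, which gives no information on a proper quotient of $\HH(G)$. The new step is to derive it from a rigidity property which does pass to quotients. We do not use the Grothendieck--Serre conjecture.
\end{enumerate}
\end{remark}

\subsection{Unramifiedness and computations}
The remaining assertion of \cite[Theorem 1.5]{EKW} is that $\Pi_G$ is unramified. It is derived there from local purity for torsors, which was available case by case. We give a direct argument, which covers the range of Theorem~\ref{thm:B}(i) and also allows wild coverings.

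\begin{theorem}[Proposition~\ref{prop:unram}]\label{thm:C}
The sheaf $\Pi_G$ is unramified if $G$ is reductive and $p$ is not a torsion prime of $G$, or if $G$ is finite \'etale of any order.
\end{theorem}

In torsion characteristic, $\Pi_G$ can be much smaller than $\HH(G)$.

\begin{theorem}[Propositions~\ref{prop:spin} and~\ref{prop:pgl}]\label{thm:D}
If $p=2$, then $\BG$ is $\A^1$-connected for the split groups ${\rm O}_{2m}$, ${\rm SO}_n$, ${\rm Spin}_n$ and ${\rm G}_2$. If $p>0$ and $p\nmid m$, then $\Pi_{{\rm PGL}_{pm}}\cong\HH({\rm PGL}_m)$.
\end{theorem}

For a general reductive group in torsion characteristic, for instance ${\rm PGL}_{p^2}$, we do not decide whether $\Pi_G$ is unramified, and our only description of it is Theorem~\ref{thm:A}(3).

\emph{Structure of the paper:} Section~\ref{sec:prelims} fixes notation and collects gluing statements. Theorem~\ref{thm:A} is proved in Section~\ref{sec:hoinv}, and Theorem~\ref{thm:B} in Section~\ref{sec:torsion}. Section~\ref{sec:purity} treats unramifiedness, and Section~\ref{sec:applications} contains the computations.

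\section{Preliminaries and notation}\label{sec:prelims}

A $k$-algebra is \emph{ind-smooth} if it is a filtered colimit of smooth $k$-algebras. Presheaves on ${\rm Sm}_k$ are extended to such algebras by taking colimits. Separable field extensions of $k$ are ind-smooth. So are the henselizations and, by Popescu's theorem \cite[Tag 07GC]{Stacks}, the completions of local rings of smooth schemes over such fields.

A \emph{stalk ring} is a ring $R=\OO^{\rm h}_{X,x}$ with $X\in{\rm Sm}_k$ and $x\in X$. If $\m$ is its maximal ideal, we write $R\{t\}$ for the henselization of $R[t]$ at $(\m,t)$, which is again a stalk ring. A henselian local ind-smooth algebra is a filtered colimit of stalk rings. Nisnevich sheafification therefore does not change the value of a presheaf on it.

\subsection{Motivic spaces}\label{ss:glue}
A motivic space $\X$ is an $\A^1$-invariant Nisnevich sheaf of spaces on ${\rm Sm}_k$. Let $A$ be ind-smooth, let $w\in A$, and let $B$ be the henselization of $A$ along $(w)$. Nisnevich excision and passage to the colimit identify $\X(A)$ with the homotopy fiber product of $\X(B)$ and $\X(A[1/w])$ over $\X(B[1/w])$. Hence
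\begin{equation}\label{eq:glue}
\pi_0\X(A)\to \pi_0\X(B)\times_{\pi_0\X(B[1/w])}\pi_0\X(A[1/w])\quad\text{is surjective.}
\end{equation}
The following is a form of \cite[Theorem 3.1]{Choudhury}.

\begin{lemma}\label{lem:curve}
Let $L/k$ be a separable field extension, $V\subseteq\A^1_L$ a dense open and $\gamma\in\pi_0\X(V)$. Suppose that for every $y\in\A^1_L\setminus V$ the restriction of $\gamma$ to $\Frac\OO_y^{\rm h}$ extends to $\OO_y^{\rm h}$. Then $\gamma$ comes from $\pi_0\X(L)$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:glue} at each of the finitely many points $y$. This extends $\gamma$ to an element of $\pi_0\X(\A^1_L)=\pi_0\X(L)$.
\end{proof}

The sheaf $\Pi_G$ is $a_{\rm Nis}\pi_0\X$ for the motivic localization $\X=L_{\rm mot}\BG$. The map ${\rm can}_G$ is an epimorphism by \cite[Section 2, Corollary 3.22]{MV}. Thus every class in $\Pi_G$ over a henselian local ind-smooth algebra is represented by a torsor.

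\subsection{Torsors}\label{ss:torsors}
A group scheme of finite type over $k$ has the same points on smooth schemes as its largest smooth closed subgroup \cite[Lemma C.4.1]{CGP}. The two have the same \'etale classifying space on ${\rm Sm}_k$, so from now on $G$ is smooth.

Let $R$ be a henselian local $k$-algebra with residue field $\kappa$. The map
\begin{equation}\label{eq:hensel}
{\rm H}^1_{\et}(R,G)\to{\rm H}^1_{\et}(\kappa,G)
\end{equation}
is injective, by Hensel's lemma for the smooth algebraic space of isomorphisms between two torsors. It is bijective if $G$ is affine \cite[XXIV, 8.1]{SGA3}.

\begin{lemma}\label{lem:codim1}
Let $X$ be a connected smooth variety over an extension field of $k$. Every section $\sigma$ of the Nisnevich sheaf of $G$-torsors on $X$ is represented by a torsor on an open subset containing all points of codimension at most one.
\end{lemma}

\begin{proof}
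The section is represented by a torsor $E$ on a dense open $V$. Let $y\notin V$ have codimension one. On a connected Nisnevich neighbourhood $W$ of $y$, the section is represented by a torsor $E'$, which is generically isomorphic to $E$. After shrinking $W$ around $y$, this isomorphism is defined on $W\times_XV$, and $V$ and $W$ form an elementary Nisnevich cover of an open containing $y$. Glue, and repeat for the finitely many remaining $y$.
\end{proof}

\section{Homotopy invariance for sheaves of components}\label{sec:hoinv}

In this section we prove Morel's conjecture for all motivic spaces whose sheaf of components has the following property.

\begin{definition}
A Nisnevich sheaf of sets $\mathcal F$ on ${\rm Sm}_k$ is \emph{locally rigid} if $\mathcal F(R)\to\mathcal F(R\{t\})$ is surjective for every stalk ring $R$.
\end{definition}

In this case evaluation at $t=0$ is a bijection $\mathcal F(R\{t\})\to\mathcal F(R)$. Quotients of locally rigid sheaves are locally rigid.

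The geometric input is the next lemma. Moving a divisor in a relative curve with a diagonal section goes back to Quillen's proof of the Gersten conjecture; for its use with twisted coefficients see \cite{OP}. Over a henselian ring it needs no hypothesis on $k$ or on the residue field.

\begin{lemma}\label{lem:translate}
Let $(R,\m,\kappa)$ be a stalk ring and let $0\neq f\in\m$. There is a local $k$-algebra homomorphism $\tau\colon R\to R\{t\}$ such that
\begin{enumerate}
\item $\tau$ is the identity modulo $t$;
\item $\tau(f)$ is a unit times a monic polynomial $w\in R[t]$ with $w\equiv t^e \bmod \m$ for some $e\geq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $R=\OO^{\rm h}_{X,x}$, where $X$ is connected and affine, $f\in\OO(X)$, and there is an \'etale map $(x_1,\dots,x_n)\colon X\to\A^n_k$. The point $x$ defines a rational point of $X_\kappa$. Its completed local ring is $\kappa[[u_1,\dots,u_n]]$, where $u_i=x_i-x_i(x)$. This ring is flat over the domain $\OO(X)$, so the image $h$ of $f$ in it is nonzero.

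Let $u^a$ be the lexicographically smallest monomial occurring in $h$. Choose $N>\sum a_i$ and put $e_i=N^{n-i}$. Under the substitution $u_i=t^{e_i}$, every other monomial of $h$ has larger degree than $u^a$. Hence $h(t^{e_1},\dots,t^{e_n})$ is nonzero. Let $e$ be its order.

Since $X\to\A^n_k$ is \'etale and $R\{t\}$ is henselian, there is a unique $k$-homomorphism $\OO(X)\to R\{t\}$ which sends $x_i$ to $x_i+t^{e_i}$ and is the canonical map modulo $t$. By the universal property of henselization, it extends to a map $\tau$ satisfying (1). By the uniqueness of \'etale lifts, the image of $\tau(f)$ in $\kappa[[t]]$ is $h(t^{e_1},\dots,t^{e_n})$.

The ring $R\{t\}/(\tau(f))$ is thus the henselization of a finite type $R$-algebra at an isolated point of its closed fiber. As $R$ is henselian, it is finite over $R$. By Nakayama's lemma it is spanned by $1,t,\dots,t^{e-1}$, so $\tau(f)$ divides a monic polynomial $w$ of degree $e$. Reduction modulo $\m$ shows that $w\equiv t^e$ and that the quotient is a unit.
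\end{proof}

\begin{proposition}\label{prop:inj}
Let $\X$ be a motivic space such that $\Pi=a_{\rm Nis}\pi_0\X$ is locally rigid. Then $\Pi(R)\to\Pi(\Frac R)$ is injective for every stalk ring $R$. Consequently, $\Pi(X)\to\Pi(k(X))$ is injective for every connected $X\in{\rm Sm}_k$.
\end{proposition}

\begin{proof}
We may assume that $R$ is not a field. Let $\alpha,\beta\in\Pi(R)=\pi_0\X(R)$ agree over $\Frac R$. Then they agree in $\pi_0\X(R[1/f])$ for some $0\neq f\in\m$. Take $\tau$ and $w$ from Lemma~\ref{lem:translate}, and let $\iota\colon R\to R\{t\}$ be the inclusion.

The classes $\tau(\alpha)$ and $\tau(\beta)$ agree in $\pi_0\X(R\{t\}[1/w])$. Both $\tau(\alpha)$ and $\iota(\alpha)$ evaluate to $\alpha$ at $t=0$, so local rigidity gives $\tau(\alpha)=\iota(\alpha)$. Likewise $\tau(\beta)=\iota(\beta)$. Therefore the \emph{constant} classes $\alpha$ and $\beta$ agree in $\pi_0\X(R\{t\}[1/w])$.

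The ring $R[t]/(w)$ is henselian local with maximal ideal $(\m,t)$, so $R\{t\}$ is the henselization of $R[t]$ along $(w)$. By \eqref{eq:glue}, there is a class $\gamma\in\pi_0\X(R[t])$ restricting to $\alpha$ over $R\{t\}$ and to $\beta$ over $R[t][1/w]$. The section $t=0$ factors through $R\{t\}$. The section $t=1$ factors through $R[t][1/w]$, because $w(1)$ is a unit. Since $\X$ is $\A^1$-invariant,
\[
\alpha=\gamma(0)=\gamma(1)=\beta.
\]
The last assertion follows because equality of sections can be tested on stalks.
\end{proof}

\begin{theorem}\label{thm:rigid}
If $\X$ is a motivic space such that $\Pi=a_{\rm Nis}\pi_0\X$ is locally rigid, then $\Pi$ is $\A^1$-invariant.
\end{theorem}

\begin{proof}
Let $X$ be smooth and connected with function field $K$. Let $\sigma\in\Pi(X\times\A^1)$, and let $\sigma_0\in\Pi(X)$ be its restriction to $t=0$. We must show that $\sigma$ is the pullback of $\sigma_0$.

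The value of $\sigma$ in $\Pi(K(t))=\pi_0\X(K(t))$ comes from $\pi_0\X(V)$ for some dense open $V\subseteq\A^1_K$. The stalks of $\sigma$ provide the extensions required in Lemma~\ref{lem:curve}. So this value comes from a class $c\in\Pi(K)$. By Proposition~\ref{prop:inj}, $\sigma$ and $c$ agree over the stalk ring $K\{t\}$. Setting $t=0$ gives $c=\sigma_0|_K$. Thus $\sigma$ and the pullback of $\sigma_0$ agree at the generic point of $X\times\A^1$, and they are equal by Proposition~\ref{prop:inj}.
\end{proof}

\begin{corollary}\label{cor:morel}
Theorem~\ref{thm:A} holds.
\end{corollary}

\begin{proof}
By the injectivity of \eqref{eq:hensel}, a $G$-torsor over $R\{t\}$ is isomorphic to the pullback of its restriction to $t=0$. So $\HH(G)$ is locally rigid, and so is its quotient $\Pi_G$. Parts (1) and (2) follow from Theorem~\ref{thm:rigid} and Proposition~\ref{prop:inj}. For (3), an $\A^1$-invariant Nisnevich sheaf of sets $\mathcal F$ is a discrete motivic space. Therefore
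\[
\operatorname{Hom}(\Pi_G,\mathcal F)\simeq\operatorname{Maps}(L_{\rm mot}\BG,\mathcal F)\simeq\operatorname{Maps}(\BG,\mathcal F)\simeq\operatorname{Hom}(\HH(G),\mathcal F).\qedhere
\]
\end{proof}

\section{Homotopy invariance for torsors and torsion primes}\label{sec:torsion}

In this section $G$ is reductive. We use the torsion primes of \cite{Ste75}, together with the primes coming from the component group.

\begin{definition}\label{def:torsion}
Let $G'$ be the derived group of $G^0_{\bar k}$. A prime $\ell$ is a \emph{torsion prime} of $G$ if one of the following holds:
\begin{enumerate}
\item $\ell$ divides the order of $G/G^0$, or of the scheme-theoretic kernel of the simply connected cover of $G'$;
\item $\ell=2$ and $G'$ has a simple factor which is neither of type $A$ nor of type $C$;
\item $\ell=3$ and $G'$ has a factor of type $F_4$, $E_6$, $E_7$ or $E_8$;
\item $\ell=5$ and $G'$ has a factor of type $E_8$.
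\end{enumerate}
\end{definition}

\subsection{Non-torsion characteristic}
The following lemma is a version of Serre's refinement of Steinberg's vanishing theorem, cf.~\cite[Section 4]{Serre}. We include a proof for the list of primes above.

\begin{lemma}\label{lem:vanish}
Let $L$ be separably closed of characteristic $p$, and put $F=L(t)$. If $G$ is connected reductive over $L$ and $p$ is not a torsion prime of $G$, then ${\rm H}^1(F,G)=1$.
\end{lemma}

\begin{proof}
By Tsen's theorem, ${\rm cd}_\ell F\leq 1$ for all primes $\ell\neq p$. The quotient of $G$ by its derived group $G'$ is a split torus, so every class comes from $G'$. The kernel $\mu$ of the simply connected cover of $G'$ has order invertible in $L$, so ${\rm H}^2(F,\mu)=0$. We may thus assume that $G$ is split, simple and simply connected.

Groups of type $A$ or $C$ have no nontrivial torsors over fields. In types $B$, $D$ and $G_2$ we have $p\neq2$ and ${\rm Br}(F)[2]=0$. So all quadratic forms of dimension at least three are isotropic. It follows that octonion algebras split and that ${\rm H}^1(F,{\rm SO}_n)=1$. The spinor norm of a split form is surjective, so ${\rm H}^1(F,{\rm Spin}_n)=1$ as well.

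For the remaining types we use that every torsor under a quasi-split semisimple group over a field reduces to some maximal torus $T$, by \cite[Theorem 11.1]{Ste65} and \cite[8.6]{BS}. The group ${\rm H}^1(F,T)$ is killed by the order of the Weyl group $W$. For $\ell\neq p$, its quotient by $\ell$ embeds in ${\rm H}^2(F,T[\ell])=0$. Hence it vanishes unless $p$ divides $|W|$, and it is $p$-primary in that case.

This leaves $E_6$ with $p=5$, $E_7$ with $p\in\{5,7\}$, and $E_8$ with $p=7$. These root systems contain a subsystem $\Psi$ of type $A_5\times A_1$, $A_7$ and $A_8$, respectively. In each case $W(\Psi)$ has index prime to $p$ in $W$, and $\Z\Psi$ has index prime to $p$ in its weight lattice. Over an extension $F_1/F$ of degree prime to $p$, the Galois action on $X^*(T)$ therefore factors through $W(\Psi)$, up to conjugacy. Moreover, $X^*(T)\otimes\Z_{(p)}=\Z_{(p)}\Psi$. This is a direct summand of a permutation module, since $p\nmid m+1$ for each factor $A_m$ of $\Psi$. By Hilbert's Theorem 90, ${\rm H}^1(F_1,T)$ has no $p$-torsion. Restriction and corestriction give ${\rm H}^1(F,T)=0$.
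\end{proof}

\begin{proposition}\label{prop:suff}
If $p$ is not a torsion prime of $G$, then $\HH(G)$ is $\A^1$-invariant.
\end{proposition}

\begin{proof}
We first show that every $G$-torsor $E$ over $\A^1_L$ is constant, for any field $L\supseteq k$. Twisting by the fiber at $0$ does not change the torsion primes, so we may assume that this fiber is trivial. The $G/G^0$-torsor $E/G^0$ is geometrically trivial, since the order of $G/G^0$ is invertible in $k$. It has a rational point, so it is trivial. We may therefore assume that $G$ is connected.

The theorem of Raghunathan and Ramanathan \cite{RR} says that $E$ is constant if it is trivial over $\A^1_{L^{\rm sep}}$. Over $L^{\rm sep}$, it is generically trivial by Lemma~\ref{lem:vanish}. By properness of the flag variety it then reduces to a Borel subgroup, and torsors on the affine line under a split solvable group are trivial. So $E$ is constant.

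Now let $\sigma\in\HH(G)(X\times\A^1)$, with restriction $\sigma_0$ to $t=0$. For $x\in X$, pulling back local representatives gives a section of the Nisnevich sheaf of torsors on $\A^1_{\kappa(x)}$. By Lemma~\ref{lem:codim1} it is represented by a torsor, which is constant. Hence $\sigma$ and the pullback of $\sigma_0$ have the same value over every residue field of $X\times\A^1$. By \eqref{eq:hensel} they have the same stalks, so they are equal.
\end{proof}

\subsection{Torsion characteristic}
We now generalize Example~\ref{ex:intro} uniformly. The input is Steinberg's theorem \cite[Theorems 0.2 and 3.14]{Ste75}: if the characteristic of an algebraically closed field is a torsion prime of a connected reductive group, then some semisimple element of the Lie algebra has disconnected centralizer in the group.

\begin{lemma}\label{lem:pair}
Let $G$ be split connected reductive over $\mathbb F_p$, with split maximal torus $T$. Suppose that $p$ is a torsion prime of $G$. Then there are a subgroup $S\cong\mu_p^r$ of $T$ and an element $n\in Z_G(S)(\mathbb F_p)$ of $p$-power order with $n\notin Z_G(S)^0$.
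\end{lemma}

\begin{proof}
Choose $H\in\operatorname{Lie}(T)\otimes\overline{\mathbb F}_p$ with disconnected centralizer. Let $S$ be the common kernel of the characters $\chi$ of $T$ with $d\chi(H)=0$. Its character group embeds in $\overline{\mathbb F}_p$, so $S\cong\mu_p^r$. In a faithful representation, the weight spaces of $S$ are the eigenspaces of $H$. Thus the smooth group $Z=Z_G(S)$ is the centralizer of $H$, and it is disconnected.

By conjugacy of maximal tori, every geometric component of $Z$ meets $N_G(T)$. Every element of the Weyl group has a representative over $\mathbb F_p$, and $T\subseteq Z^0$. So there is $n\in (N_G(T)\cap Z)(\mathbb F_p)$ outside $Z^0$.

Let $n'$ be the prime-to-$p$ part of $n$. The fixed subgroup $T^{n'}$ is smooth and contains the connected group scheme $S$. So $S$ lies in the torus $T'=(T^{n'})^0$. The centralizer of $T'$ in $G$ is connected, contains $n'$, and is contained in $Z$. Hence $n'\in Z^0$, and the $p$-part of $n$ has the required properties.
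\end{proof}

\begin{proposition}\label{prop:nec}
The sheaf $\HH(G)$ is not $\A^1$-invariant if $p$ is a torsion prime of $G^0$, or if $k$ is perfect and $p$ divides the order of $G/G^0$.
\end{proposition}

\begin{proof}
It suffices to construct, over $k^{\rm sep}$, a torsor on some $\A^1\times\Gm^r$ which is trivial on $0\times\Gm^r$ and generically nontrivial. Indeed, the torsor and its trivialization descend to a finite separable extension of $k$, and thus to a smooth $k$-scheme. So assume that $k$ is separably closed.

For a nontrivial cyclic $p$-group $\Gamma$, let $Y\to\A^1$ be the Artin--Schreier--Witt covering defined by the Witt vector $(t,0,\dots,0)$. It is a geometrically connected $\Gamma$-torsor with trivial fiber over $0$.

In the second case of the proposition, $k$ is now algebraically closed. Choose $g\in G(k)$ whose image in $G/G^0$ has order $p$. Its unipotent part has the same image and generates a cyclic $p$-group $\Gamma$. The $G$-torsor induced by $Y$ is trivial at $0$, and its associated $G/G^0$-torsor is generically nontrivial.

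In the first case we may assume that $G$ is connected. This is because $G(k)$ surjects onto the constant group $G/G^0$, so that ${\rm H}^1(F,G^0)\to{\rm H}^1(F,G)$ has trivial kernel for every field $F\supseteq k$. Take $S\subseteq T$ and $n$ from Lemma~\ref{lem:pair}, and put $Z=Z_G(S)$ and $\Gamma=\langle n\rangle$. With the $p$-th power map on $\Gm^r$, we get an fppf $\Gamma\times S$-torsor
\[
Y\times\Gm^r\to\A^1\times\Gm^r.
\]
Let $E$ be the induced $G$-torsor. On $0\times\Gm^r$ it reduces to $T$, so it is trivial there.

Suppose that $E$ is generically trivial, and extend scalars to $\bar k$. A rational section gives a $\Gamma\times S$-equivariant rational map $Y\times\A^r\dashrightarrow G\to G/B$, where $B$ is a Borel subgroup. We apply the going-down argument of Koll\'ar and Szab\'o \cite{KS}. Since $G/B$ is proper, the map is defined at the generic point of the stable divisor $Y\times\A^{r-1}\times0$, and its restriction to this divisor is again equivariant. After $r$ steps we have an equivariant morphism $Y\to G/B$. The group $S$ acts trivially on $Y$, and $Y$ is connected. So the image lies in a connected component $C$ of $(G/B)^S$, and $nC=C$.

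The scheme $(G/B)^S$ is smooth. Its tangent space at a Borel subgroup $B'$ is $(\mathfrak g/\mathfrak b')^S$. Since $S$ is diagonalizable, $\operatorname{Lie}Z=\mathfrak g^S$ surjects onto this space. Therefore all $Z^0$-orbits in $(G/B)^S$ are open, and $C$ is a single orbit. By Borel's fixed point theorem, $C$ contains a Borel subgroup $B'\supseteq T$. From $nC=C$ we get $n\in Z^0\cdot Z_{B'}(S)$. But $Z_{B'}(S)$ is the product of $T$ and those root groups of $B'$ whose roots vanish on $S$, so it is connected. Thus $n\in Z^0$, a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:B}. Perfectness cannot be omitted in Proposition~\ref{prop:nec}.

\begin{example}\label{ex:imperfect}
Let $b_1,b_2\in k$ be $p$-independent, and let $G$ be the quotient of $\Gm^2\times\Z$ by the subgroup generated by $(b_1,b_2,p)$. Then $G/G^0=\Z/p$. The sheaf $\HH(G)$ is the subsheaf of $\HH(\Z/p)$ on which the cyclic Brauer classes $(\chi,b_1)$ and $(\chi,b_2)$ vanish.

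Let $L/k$ be separable, and consider a cyclic extension of $L((s))$ of degree $p$ with nontrivial inertia and residue field $L'$. Norms of units reduce to elements of $L'^p$, a field of degree at most $p$ over $L^p$. So $b_1$ and $b_2$ cannot both be norms. The $\Z/p$-covering attached to a section of $\HH(G)$ over $\A^1_L$ is therefore unramified at infinity, and hence constant. Sections of $\HH(\Z/p)$ are determined at generic points, so $\HH(G)$ is $\A^1$-invariant.
\end{example}

\section{Purity for sheaves of components}\label{sec:purity}

In this section $G$ is smooth and affine. In view of Theorem~\ref{thm:A}(2), the sheaf $\Pi_G$ is \emph{unramified} in the sense of \cite[Definition 2.1]{Morel} precisely if
\[
\Pi_G(X)=\bigcap_{x\in X^{(1)}}\Pi_G(\OO_{X,x})\subseteq\Pi_G(k(X))
\]
for every connected smooth $X$. We will combine Lemma~\ref{lem:translate} with formal patching in the manner of Harbater \cite{Harbater}. First we check that completion is harmless.

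\begin{lemma}\label{lem:artin}
Let $S$ be the henselization of a local ring of a smooth scheme over a separable extension of $k$. If a class in $\Pi_G(\Frac S)$ extends to $\widehat S$ after base change, then it extends to $S$.
\end{lemma}

\begin{proof}
The extension is represented by a torsor over $\widehat S$, which descends to $S$ by \eqref{eq:hensel}. So it suffices to show that $\Pi_G(K)\to\Pi_G(\widehat K)$ is injective, where $K=\Frac S$ and $\widehat K=\Frac\widehat S$. By excellence, $\widehat K$ is a filtered union of smooth $K$-algebras. Artin's theorem \cite[Theorem 1.10]{Artin} says that a solution in $\widehat S$ of a polynomial system over $S$ can be approximated by solutions in $S$. After clearing denominators, it shows that each of these algebras has a $K$-point. This gives the injectivity.
\end{proof}

\begin{lemma}\label{lem:patch}
Let $(A,\m,\kappa)$ be a complete noetherian local $k$-algebra, and let $w\in A[t]$ be monic with $w\equiv t^e\bmod\m$. Let $E$ and $E'$ be $G$-torsors over $A[[t]][1/w]$ and $A[t^{\pm1}]$ which become isomorphic over $\kappa((t))$. Then $E$ descends to $A[t][1/w]$.
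\end{lemma}

\begin{proof}
Put $A_n=A/\m^n$ and
\[
B_0=A[[t]],\qquad B_\infty=\varprojlim A_n[t^{-1}],\qquad B=\varprojlim A_n((t)).
\]
Apply formal gluing on each $\mathbb P^1_{A_n}$ \cite[Tag 05ES]{Stacks}, and then Grothendieck's existence theorem. This identifies the tensor category of coherent sheaves on $\mathbb P^1_A$ with the category of pairs of finite modules over $B_0$ and $B_\infty$, equipped with an isomorphism over $B$.

The divisor $D=\{w=0\}+\infty$ is cut out by $w$ in $B_0$ and by $t^{-1}$ in $B_\infty$, and its pullback to $B$ is empty. On both sides of the equivalence, objects on the complement of $D$ extend across $D$, and morphisms on the complement are given by $\varinjlim_j\operatorname{Hom}(M,N(jD))$. So finite $A[t][1/w]$-modules are equivalent to pairs of finite modules over $B_0[1/w]$ and $B_\infty[t]$, identified over $B$.

The map $\Spec B_0\sqcup\Spec B_\infty\to\mathbb P^1_A$ is flat and its image contains the closed fiber, so it is faithfully flat. The equivalence thus respects exactness and local freeness. Since $G$-torsors are exact $k$-linear tensor functors from representations of $G$ to vector bundles, they can be patched in the same way. Finally, $B$ is complete local with residue field $\kappa((t))$, so $E_B\cong E'_B$ by \eqref{eq:hensel}. Patch $E$ with the pullback of $E'$ to $B_\infty[t]$.
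\end{proof}

\begin{proposition}\label{prop:unram}
The sheaf $\Pi_G$ is unramified in each of the following cases:
\begin{enumerate}[\rm (a)]
\item $G$ is reductive and $p$ is not a torsion prime of $G$;
\item $G$ is finite \'etale.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\xi\in\Pi_G(k(X))$ extend over all points of codimension one. By Theorem~\ref{thm:A}(2), Nisnevich-local extensions of $\xi$ always glue. So $\xi\in\Pi_G(U)$ for an open $U$ with complement of codimension at least two, and it suffices to extend $\xi$ to each $R=\OO^{\rm h}_{X,x}$ of dimension $d\geq2$.

Let $E$ be a torsor representing $\xi$ on a dense open of $U$. In case (a) we have $\Pi_G=\HH(G)$, so by Lemma~\ref{lem:codim1} we may assume that $E$ is defined on all of $U$. Choose $0\neq f\in\m$ such that $\Spec R[1/f]$ maps into the domain of $E$. Put $A=\widehat R$ and $F=\Frac A$, and take $\tau\colon R\to A[[t]]$ and $w$ from Lemma~\ref{lem:translate}.

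Let $Z\subset\Spec A[[t]]$ be the preimage of $X\setminus U$ under $\tau$. Its intersection with $\{t=0\}$ has dimension at most $d-2$, so $\dim Z\leq d-1$. Also $Z\subseteq\{w=0\}$ is finite over $A$. Hence $Z$ has no point over $F$.

\emph{Step 1: the restriction of $\tau^*E$ to $\kappa((t))$ comes from $A[t^{\pm1}]$.}
In case (b), choose a coefficient field $\kappa\subseteq A$. The finite \'etale group $G_A$ is the base change of $G_\kappa$. The Katz--Gabber theorem \cite[Theorem 1.4.1]{Katz} extends finite \'etale coverings of $\kappa((t))$ functorially to $\kappa[t^{\pm1}]$, compatibly with products and with constant coverings. So it extends $G_\kappa$-torsors, which proves the claim.

In case (a), torsors extend across regular points of codimension two \cite[Th\'eor\`eme 6.13]{CTS}. This includes disconnected $G$: for $G\subseteq{\rm GL}_N$ the quotient ${\rm GL}_N/G$ is affine, and both vector bundles and sections of affine schemes extend. Extend $\tau^*E$ in this way, and restrict it to $(A/a)[[t]]$ for a regular parameter $a$. The restriction is again defined in codimension one and at the point $\kappa((t))$. After $d$ such steps we get a torsor over $\kappa[[t]]$. By \eqref{eq:hensel} it comes from $A$.

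\emph{Step 2: passage to the affine line.}
By Lemma~\ref{lem:patch}, the torsor $\tau^*E$ over $A[[t]][1/w]$ descends to a torsor $\mathcal E$ over $A[t][1/w]$. Let $y\in\A^1_F$ be a zero of $w$. Since $A[t]/(w^j)=A[[t]]/(w^j)$ for all $j$, there is an $A[t]$-homomorphism $A[[t]]\to\widehat\OO_y$. The image of $\Spec\widehat\OO_y$ lies over $F$, so it avoids $Z$. Thus $\xi$ pulls back to a class over $\widehat\OO_y$ which extends the class of $\mathcal E$.

By Lemmas~\ref{lem:artin} and~\ref{lem:curve}, the class of $\mathcal E$ over $F[t][1/w]$ comes from $\Pi_G(F)$. We can evaluate it at $t=0$, since $w(0)$ is a unit times $f$, and the value is $\xi_F$. Its value at $t=1$ is the class of a torsor over $A$, since $w(1)$ is a unit. So $\xi$ extends to $A$. By Lemma~\ref{lem:artin} it extends to $R$.
\end{proof}

\begin{remark}
The hypothesis on $G$ is used only for Step 1. What we lack for general reductive groups in torsion characteristic is an analogue of the Katz--Gabber theorem over imperfect residue fields.
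\end{remark}

\section{Applications}\label{sec:applications}

We now compute $\Pi_G$ in some cases of torsion characteristic. By Theorem~\ref{thm:A}(2), the space $\BG$ is $\A^1$-connected as soon as every torsor over a finitely generated separable extension $L/k$ has trivial class in $\Pi_G(L)$.

\subsection{Characteristic two}
Write $[1,a]$ for the quadratic form $x^2+xy+ay^2$. For the description of torsors by quadratic forms and octonion algebras we refer to \cite[Chapters VII and VIII]{KMRT}.

\begin{lemma}\label{lem:symbols}
Let $p=2$, and suppose that $\bigotimes_{i=1}^r[a_i,b_i)$ is split over $L$. Then there are $a_i(t)\in L[t]$ with $a_i(0)=0$ and $a_i(1)=a_i$ such that $\bigotimes_i[a_i(t),b_i)$ is split over $L(t)$.
\end{lemma}

\begin{proof}
Let $x_i,y_i$ be the standard generators. The algebra is free over its local subalgebra $L'=L[y_1,\dots,y_r]$. Its simple module, of dimension $2^r$, is therefore free of rank one over $L'$. Identify this module with $L'$.

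Let $\partial_i$ be the $L$-derivation of $L'$ with $\partial_iy_j=\delta_{ij}y_j$. The operator $x_i-\partial_i$ commutes with $L'$, so it is multiplication by some $g_i\in L'$. The relations between the $x_i$ become
\[
\partial_ig_j=\partial_jg_i,\qquad g_i^2+g_i+\partial_ig_i=a_i.
\]
Note that $g_i^2\in L$, and put $a_i(t)=t^2g_i^2+t(a_i+g_i^2)$. The operators $\partial_i+tg_i$ and $y_i$ make $L'\otimes_LL(t)$ a module of dimension $2^r$ over $\bigotimes_i[a_i(t),b_i)$. So this algebra is split.
\end{proof}

\begin{proposition}\label{prop:spin}
If $p=2$, then $\Pi_G$ is a point for the split groups ${\rm O}_{2m}$, ${\rm SO}_n$, ${\rm Spin}_n$ and ${\rm G}_2$.
\end{proposition}

\begin{proof}
A nondegenerate form of even dimension is a sum of forms $b_i[1,a_i]$. An octonion algebra is the double of a quaternion algebra $[a_1,b_1)$. Replacing each $a_i$ by $ta_i$ gives a homotopy to the split object. This treats ${\rm O}_{2m}$ and ${\rm G}_2$.

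For the other groups we may assume $n\geq3$. An ${\rm SO}_n$-torsor over $L$ is determined by its quadratic form. According to the parity of $n$, this form has the shape
\[
q'\perp\langle1\rangle\quad\text{or}\quad b\bigl(q'\perp[1,\textstyle\sum a_i]\bigr),\qquad\text{where } q'=b_1[1,a_1]\perp\dots\perp b_r[1,a_r].
\]
Any polynomials $a_i(t)$ with $a_i(0)=0$ and $a_i(1)=a_i$ give an ${\rm SO}_n$-torsor over $L[t]$ joining it to the trivial one.

The obstruction to lifting to ${\rm Spin}_n$ is the Clifford invariant, which is the class of $\bigotimes_i[a_i,b_i)$. Given a ${\rm Spin}_n$-torsor $P$, choose the $a_i(t)$ by Lemma~\ref{lem:symbols}. Since ${\rm H}^2_{\rm fppf}(L[t],\mu_2)$ embeds in ${\rm Br}(L(t))$, the homotopy lifts to ${\rm Spin}_n$. After twisting the lift by a constant $\mu_2$-torsor, its fiber at $1$ is $P$. Its fiber at $0$ is induced from $\mu_2$, which lies in a split torus, so that fiber is trivial.
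\end{proof}

\subsection{Projective linear groups}
A cyclic algebra $[a,b)$ is joined to the split algebra by $[ta,b)$. The next argument does not require algebras of degree $p$ to be cyclic. The lifting by corestriction in it is adapted from Saltman \cite{Saltman}.

\begin{proposition}\label{prop:pgl}
If $p>0$ and $p\nmid m$, then $\Pi_{{\rm PGL}_{pm}}\cong\HH({\rm PGL}_m)$.
\end{proposition}

\begin{proof}
By \eqref{eq:hensel} and primary decomposition, tensor product identifies $\HH({\rm PGL}_p\times{\rm PGL}_m)$ with $\HH({\rm PGL}_{pm})$. Motivic localization preserves finite products. Theorems~\ref{thm:A} and~\ref{thm:B} therefore give
\[
\Pi_{{\rm PGL}_{pm}}\cong\Pi_{{\rm PGL}_p}\times\HH({\rm PGL}_m).
\]
It remains to show that a central division algebra $D$ of degree $p$ over $L$ has trivial class. Quaternion algebras are cyclic, so assume $p\geq3$.

Let $L[x]/(P_1)$ be a separable maximal subfield of $D$, with $P_1$ monic. As $L$ is infinite, there is a monic $P_0$ of degree $p$ with distinct roots in $L$ such that the derivatives $P_0'$ and $P_1'$ are linearly independent. Put $P=tP_1+(1-t)P_0$. Let $O$ be the local ring of $\A^1_L$ at $1$, and let $C=O[x]/(P)$, a finite \'etale $O$-algebra.

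A $p$-cycle generates a subgroup of index $(p-1)!$ in the symmetric group. Correspondingly, there is a finite \'etale $O$-algebra $O_1$ of degree $(p-1)!$ over which $C$ becomes a $\Z/p$-torsor $\chi$. Over $O_1\otimes_OL$, the algebra $D$ has the form $(\chi,b)$. Lift $b$ to a unit $\tilde b$ of the semilocal ring $O_1$. The Brauer class $-\operatorname{Cor}_{O_1/O}(\chi,\tilde b)$ is split by $C$, and it specializes to $-(p-1)!\,[D]=[D]$. So it is represented by an Azumaya algebra $\mathcal D$ of degree $p$ on an open $V\subseteq\A^1_L$ containing $1$, with fiber $D$ at $1$.

We check the hypothesis of Lemma~\ref{lem:curve} at a closed point $y$. Put $K_y=\Frac\OO_y^{\rm h}$. If $P$ is reducible over $K_y$, then $\mathcal D_{K_y}$ has a splitting field of degree less than $p$, so it is split. Otherwise the reduction of $P$ at $y$ is a power of an irreducible polynomial. It has degree $p$ and nonzero derivative, so it is irreducible and separable. Thus $K_y[x]/(P)$ is an unramified splitting field, and $\mathcal D_{K_y}$ has a residue in ${\rm H}^1(\kappa(y),\Z/p)$. If the residue vanishes, then $\mathcal D_{K_y}$ extends to an Azumaya algebra over $\OO_y^{\rm h}$. If not, the residue is killed by the residue extension of $K_y[x]/(P)$, which must then be cyclic. In that case $\mathcal D_{K_y}$ is cyclic and has trivial class in $\Pi_{{\rm PGL}_p}(K_y)$.

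By Lemma~\ref{lem:curve}, the class of $\mathcal D$ is constant, so it equals the class of $D$. Since $P_0$ has distinct rational roots, $\mathcal D$ splits over $\Frac L\{t\}$. By Proposition~\ref{prop:inj}, the class of $D$ is trivial over $L\{t\}$, and hence over $L$.
\end{proof}

\end{document}
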